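\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\bB{\mathbf{B}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bJ{\mathbf{J}}
\def\bP{\mathbf{P}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bt{\mathbf{t}}
\def\bx{\mathbf{x}}
\def\eps{\varepsilon}
\def\bDelta{{\boldsymbol{\Delta}}}
\def\bsigma{{\boldsymbol{\sigma}}}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\tq{\tilde{\bq}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Current and diffusion in forced Sinai billiards: a short proof}
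\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic Lorentz gas with finite horizon under small time-reversible forces, which act during the flight and at the collisions. We give a short proof of the theorem of Chernov, Zhang and Zhang on its current, linear response and diffusion. No mixing property or limit theorem for the forced system is quoted. The proof also corrects one term in the published conductivity formula, which is wrong for some twisting forces.
\end{abstract}

\maketitle

\section{Introduction}

The Lorentz gas describes an electron in a metal as a point particle bouncing among fixed ions. If the ions form a periodic array in the plane, the motion projects to a billiard on $Q=\mathbb{T}^2\setminus\bigcup_i\bB_i$. Here the $\bB_i$ are finitely many convex scatterers with disjoint closures and $C^3$ boundaries of positive curvature. Sinai \cite{Si70} proved that this billiard is hyperbolic and mixing.

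External forces drive the system out of equilibrium. We allow a pair $\bP=(\bF,\bG)$ of them:
\begin{enumerate}
\item (\textbf{flight}) between collisions, $\dot\bq=\bp$ and $\dot\bp=\bF(\bq,\bp)$;
\item (\textbf{collision}) each elastic reflection is followed by a twist $\bG$, which may turn the velocity and slide the particle along the scatterer.
\end{enumerate}
Ohm's law for a constant field with a thermostat is due to Chernov, Eyink, Lebowitz and Sinai \cite{CELS93}. General forces $\bF$ were studied in \cite{Ch01,Ch08}, and twists in \cite{Zh11}. Chernov, Zhang and Zhang combined the two. Their main theorem \cite[Theorem 2.2]{CZZ13}, which is the subject of this paper, gives the current, its linear response, a central limit theorem and the continuity of the diffusion matrix. Among later works, \cite{DRZ18} treats the entropy production of the same model, \cite{Ca26} treats the response to a small hole, and \cite{DL26} surveys the operator methods.

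The proof in \cite{CZZ13} starts from equidistribution, decay of correlations and a central limit theorem for piecewise H\"older observables of the forced map. These come from the theory of Demers and Zhang \cite{DZ11,DZ13}, which has two stages. The first consists of a Lasota--Yorke inequality and the spectral gap of the unforced billiard. The second introduces a distance between billiard maps, bounds it by the size of the forces, bounds the difference of transfer operators by it, and applies the Keller--Liverani theorem \cite{KL99}. The proof in \cite{CZZ13} also needs H\"older estimates for the displacement up to the singularities, and a passage to the limit $\bP\to0$ in correlations taken with respect to singular measures.

We quote only the first stage (Proposition \ref{DZ}). Three observations replace the rest.
\begin{itemize}
\item Convergence of the forced map away from the singularities, with no rate, already gives a uniform spectral gap by compactness.
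\item The Jacobian is $1+O(\eps)$, so observables can be smoothed in $L^1$. Nearly grazing flights are then simply discarded.
\item A single bound on the generating function of the displacement gives the current and the central limit theorem. It also expresses the diffusion matrix, up to $O(1/n)$, by Lebesgue integrals over $n$ flights, which are plainly continuous at $\bP=0$.
\end{itemize}

Several tools are borrowed. The telescoping (Kawasaki) sum and the use of time reversal come from \cite{CELS93}, as they do in \cite{CZZ13}. The generating function is treated by the method of Nagaev and Guivarc'h \cite{Na57,GH88}, applied to billiards in \cite{DZ11,DRZ18}. The mean oscillation of a function is Keller's seminorm \cite{Ke85}. The compactness argument is a qualitative form of the principle behind \cite{KL99}.

\medskip
\noindent{\bf Structure of the paper.} Section 2 contains the assumptions, the theorem and two examples, the second of which shows that the formula in \cite{CZZ13} needs a correction. Section 3 deals with a single flight. Section 4 deals with the iterates of the forced map and completes the proof.

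\section{Main results}

\subsection{Assumptions}

Let $M$ be the space of outgoing directions at $\partial Q$. Its coordinates are the arclength $r$ and the angle $\varphi$ with the normal; they define the metric on $M$ and the space $C^1(M)$. Put $s=\sin\varphi$. The unforced collision map $T_0$ and the involution $I(r,s)=(r,-s)$ preserve the probability measure $d\mu_0=\mathrm{const}\cdot dr\,ds$. The forced collision map is $T_\bP=\bG\circ T_\bF$, where $T_\bF$ is a flight followed by an elastic reflection. The assumptions are those of \cite{CZZ13}.

\medskip
\noindent\textbf{(A1) (Invariant space)} \emph{The motion is confined to a compact level surface of an integral. On it the speed is a positive function $p(x,y,\theta)$ of the position $(x,y)$ and the direction $\theta$.}

\smallskip
\noindent\textbf{(A2) (Finite horizon)} \emph{The flight times lie in a fixed interval $[\tau_*,1/\tau_*]$.}

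\smallskip
\noindent\textbf{(A3) (Small forces)} \emph{We have $\|\bF\|_{C^1}<\eps$ and, in the coordinates $(r,s)$, $\|\bG-\mathrm{Id}\|_{C^1}<\eps$. The twist fixes $\partial M$ pointwise.}

\smallskip
\noindent\textbf{(A4) (Time-reversibility)} \emph{The forces are stationary and the flow is reversible. Thus a flight run backwards is a flight, and the collision rule satisfies $I\bG I=\bG^{-1}$.}

\medskip
As usual, $\bF,\bG,p,1/p$ are understood to be $C^2$ with fixed bounds.\footnote{The setting of \cite{CZZ13,DZ13,DRZ18} also includes the statement that $T_\bP^{-1}$ and $T_\bF^{-1}$ have the same singularity set. We keep this convention, which \cite{DZ13} describes as inessential. It enters only through Proposition \ref{DZ}.} We take $\eps$ small. Constants $C\ge1$ and $\rho\in(0,1)$ may change from line to line. They are independent of $\bP$, as are all $O(\cdot)$ and $o(\cdot)$ bounds.

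Write $\cL_\bP\nu=(T_\bP)_*\nu$. We use the following published estimates.

\begin{proposition}[Demers--Zhang]\label{DZ}
There are complex Banach spaces $(\cB,\|\cdot\|)\subset(\cB_w,|\cdot|_w)$, independent of $\bP$, with $|\cdot|_w\le\|\cdot\|$ and the following properties.
\begin{enumerate}
\item[(i)] The measures $f\mu_0$, $f\in C^1(M)$, lie in $\cB$ and are dense in $\cB_w$. The unit ball of $\cB$ is relatively compact in $\cB_w$. For $f\in C^1(M)$,
\[
|\nu(f)|\le C\|f\|_{C^1}|\nu|_w,\qquad \|f\nu\|\le C\|f\|_{C^1}\|\nu\|.
\]
\item[(ii)] If $f\mu_0\in\cB$ with $f$ bounded and piecewise continuous, then $|f\mu_0|_w\le C\sup_W\int_W|f|$. The supremum is over stable curves, which have length at most $C$ and slope $d\varphi/dr\in[-C,-1/C]$.
\item[(iii)] The operator $\cL_\bP$ acts on both spaces, and for $n\ge1$
\[
|\cL_\bP^n\nu|_w\le C^n|\nu|_w,\qquad
\|\cL_\bP^n\nu\|\le C\rho^n\|\nu\|+C^n|\nu|_w .
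\]
\item[(iv)] For the unforced billiard, $\|\cL_0^n\nu-\nu(1)\mu_0\|\le C\rho^n\|\nu\|$.
\end{enumerate}
\end{proposition}

For (i), see \cite{DZ11} and \cite[\S3]{DZ13}. Item (ii) is read off from the definition of the weak norm. (That definition also allows densities to be cut off near $\partial M$, so in (i) it does not matter whether they refer to $\mu_0$ or to $dr\,d\varphi$.) Item (iii) is in \cite[Theorems 2.2 and 2.8]{DZ13}; see \cite[\S2]{DRZ18} for the present form of the assumptions. Item (iv) is \cite[Theorem 2.5]{DZ11}. The only item that concerns the forced map is (iii), and it asserts neither ergodicity nor mixing.

\subsection{Main results}

Let $\bDelta_\bP(\bx)\in\mathbb{R}^2$ be the displacement in the periodic plane from $\bx$ to $T_\bP\bx$, and let $\tq_n=\sum_{k=0}^{n-1}\bDelta_\bP\circ T_\bP^k$. Denote by $\cJ_\bF,\cJ_\bG,\cJ_\bP$ the Jacobians of $T_\bF,\bG,T_\bP$ with respect to $\mu_0$, and put
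\[
H=(1-\cJ_\bP)/\eps,\qquad H_\bF=(1-\cJ_\bF)/\eps .
\]
Let $\osc_\delta f(\bx)$ be the oscillation of $f$ on the ball $B(\bx,\delta)$. We call a function $f$, which may depend on $\bP$, \emph{regular} if
\[
|f|\le C,\qquad \mu_0(\osc_\delta f)\le C\delta^\gamma\quad(0<\delta\le1),
\]
with $C$ and $\gamma>0$ independent of $\bP$.

\begin{theorem}\label{main}
Assume \textbf{(A1)}--\textbf{(A4)} with $\eps$ small. Then $(T_\bP^n)_*\mu_0$ converges weakly to an invariant measure $\mu_\bP$, the steady state. Let $\nu$ be either $\mu_0$ or $\mu_\bP$.

\noindent(a) The current exists: $\tq_n/n\to\bJ_\bP:=\mu_\bP(\bDelta_\bP)$, $\nu$-almost everywhere.

\noindent(b) If $H$ is regular, then $\bJ_\bP=\eps\bsigma+o(\eps)$, where
\begin{equation}\label{sigma}
\bsigma=\frac12\mu_0(\bDelta_\bP\, H_\bF)+\sum_{k=1}^\infty\mu_0\big[(\bDelta_\bP\circ T_0^k)\,H\big]
\end{equation}
is uniformly bounded.

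\noindent(c) Under $\nu$ we have $(\tq_n-n\bJ_\bP)/\sqrt n\Rightarrow\mathcal N(0,\bD_\bP)$, where
\begin{equation}\label{D}
\bD_\bP=\sum_{n\in\mathbb{Z}}\big[\mu_\bP(\bDelta_\bP\circ T_\bP^n\otimes\bDelta_\bP)-\bJ_\bP\otimes\bJ_\bP\big].
\end{equation}

\noindent(d) $\bD_\bP=\bD_0+o(1)$ as $\eps\to0$.
\end{theorem}

The SRB measure of \cite{CZZ13} is also the limit of $(T_\bP^n)_*\mu_0$, so it equals $\mu_\bP$. Parts (a), (c) and (d) are as stated there. The next two remarks compare the two versions of (b).

\begin{remark}
The regularity of $H$ spells out a uniformity that is tacit in \cite{CZZ13}. The dominated convergence step in Lemma 4.3 there needs a bound, independent of $\bP$, on the piecewise H\"older norm of $H$. Smallness in $C^1$ alone does not give such a bound, and we do not claim (b) without some such condition. By Lemma \ref{flight}, any piecewise H\"older bound implies regularity. So does smallness of order $\eps$ in $C^{1+\alpha}$ for some $\alpha>0$, as for a fixed force scaled by $\eps$.
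\end{remark}

\begin{remark}\label{compare}
The formula in \cite{CZZ13} has the function
\[
H^*=(2-\cJ_\bF-\cJ_\bG\circ T_\bF)/\eps
\]
in place of both $H_\bF$ and $H$. If $\cJ_\bG\equiv1$, the three functions coincide and so do the formulas. In general one may replace $H$ in \eqref{sigma} by $H^*-\mu_0(H^*)$, as we check at the end of \S4. But one may not replace $H_\bF$ by $H^*$: Example 2 shows that the resulting statement is false. The derivation in \cite{CZZ13} uses $IT_\bP I=T_\bP^{-1}$, whereas $IT_\bP I=\bG^{-1}T_\bF^{-1}$ and $T_\bP^{-1}=T_\bF^{-1}\bG^{-1}$.
\end{remark}

\subsection{Applications}\

\smallskip
\noindent\textbf{Example 1. Constant field with a thermostat.}
Let $\|\bp\|=1$, $\bF=\bE-(\bE\cdot\bp)\bp$ with $\bE=\eps\be$, and $\bG=\mathrm{Id}$. Formula \eqref{jac} below gives $\cJ_\bP=\exp(-\bE\cdot\bDelta_\bP)$, so $H=H_\bF\to\be\cdot\bDelta_0$ almost everywhere. The series \eqref{sigma} converges uniformly by Lemma \ref{rough}. For $\bP=0$ the terms $n$ and $-n$ of \eqref{D} agree by time reversal. Hence $\bJ_\bP=\frac12\bD_0\bE+o(\eps)$, which is the result of \cite{CELS93}.

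\medskip
\noindent\textbf{Example 2. A twist that does not preserve area.}
Let $\bx_0=(r_0,0)$ be the initial vector of a shortest segment joining two scatterers in the plane. Both $T_0$ and $T_0^{-1}$ are smooth near $\bx_0$. For a suitably oriented unit tangent $\bt$ at $r_0$ we have $\bt\cdot\bDelta_0(r_0,s)=s\|\bDelta_0(r_0,s)\|$. Therefore $\bt\cdot\partial_s\bDelta_0>0$ in a small neighborhood of $\bx_0$.

Choose a smooth function $a(r,s)\ge0$, $a\not\equiv0$, which is even in $s$, small in $C^1$ and supported in this neighborhood. Let $\bF=0$ and let $\bG$ be the time-$\eps$ map of the vector field $a\,\partial_s$. The involution $I$ reverses this field, and $\bG$ is the identity near the singularities, so all the assumptions hold. Here $H_\bF=0$, and $H^*=H=-(\partial_sa)\circ T_0+O(\eps)$ is regular.

The conductivity of \cite{CZZ13} thus exceeds \eqref{sigma} by $\frac12\mu_0(\bDelta_0H)$. The substitution $\bx\mapsto IT_0\bx$ preserves $\mu_0$, turns $\bDelta_0$ into $-\bDelta_0$, and turns $(\partial_sa)\circ T_0$ into $-\partial_sa$. Hence
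\[
\mu_0(\bDelta_0H)\to-\mu_0(\bDelta_0\,\partial_sa)=\mu_0(a\,\partial_s\bDelta_0)\ne0 .
\]
So the two formulas for the current differ at first order in $\eps$.

\section{Preliminary properties of a single flight}

Parametrized by arclength, the flights are orbits of the vector field
\[
(\cos\theta,\sin\theta,h),\qquad h=(-F_1\sin\theta+F_2\cos\theta)/p^2,\qquad \|h\|_{C^1}\le C\eps .
\]
Extend $h$ over the scatterers with comparable norms, and let $\Psi^t$ be the resulting flow on $\mathbb{T}^2\times S^1$, without reflections. Let $\ell(\bx)\in[1/L,L]$ be the length of the flight from $\bx$, where $L$ is independent of $\bP$.

The field has divergence $h_\theta$. Its flux through the boundary is $\cos\varphi\,dr\,d\varphi=dr\,ds$, which reflection preserves. By Liouville's formula,
\begin{equation}\label{jac}
\cJ_\bF(\bx)=\exp\int_0^{\ell(\bx)}h_\theta(\Psi^t\bx)\,dt,\qquad
\cJ_\bP=\cJ_\bF\cdot(\cJ_\bG\circ T_\bF)=1+O(\eps).
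\end{equation}
For the same reason, the flights that start in a set $U\subset M$ fill a volume of at least $\mu_0(U)/C$.

Let $\cS$ be the closed null set of points whose unforced flight has a tangency. The set $I\cS$ consists of $\partial M$ and finitely many increasing curves \cite[Chapter 4]{CM06}. A transversal crossing depends continuously on the initial point and on the vector field. Hence, as $\eps\to0$, we have $T_\bP\to T_0$ and $\bDelta_\bP\to\bDelta_0$ locally uniformly off $\cS$, and $T_\bP^{-1}\to T_0^{-1}$ locally uniformly off $I\cS$. In particular, for each $k\ge0$,
\begin{equation}\label{ae}
\bDelta_\bP\circ T_\bP^k\to\bDelta_0\circ T_0^k
\quad\text{and}\quad
\bDelta_\bP\circ T_0^k\to\bDelta_0\circ T_0^k
\qquad\mu_0\text{-a.e.}
\end{equation}

\begin{lemma}\label{flight}
The map $T_\bP$ and the functions $\bDelta_\bP$, $\cJ_\bF$, $\cJ_\bG\circ T_\bF$ are regular. So is any function with uniformly bounded H\"older norm on the smoothness domains of $T_\bP$. If $\bF$ and $\bG-\mathrm{Id}$ are $O(\eps)$ in $C^{1+\alpha}$, then $H$ is regular.
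\end{lemma}

\begin{proof}
The directions tangent to $\partial Q$ form a finite union $\Gamma$ of closed curves in $\mathbb{T}^2\times S^1$. Let $U_\delta$ be the set of $\bx\in M$ whose orbit $\Psi^t\bx$, $0\le t\le L$, comes within $\delta$ of $\Gamma$. The $\delta$-neighborhood of $\Gamma$ is covered by $C/\delta$ balls of radius $2\delta$. During the time $|t|\le L$ each ball sweeps out a volume of at most $C\delta^2$. The swept region contains every flight that starts in $U_\delta$, so $\mu_0(U_\delta)\le C\delta$.

Let $\delta$ be small and $\bx\notin U_\delta$. By Gronwall's inequality, the orbits from $B(\bx,\delta^2)$ stay at distance at least $\delta/2$ from $\Gamma$ up to time $L$. So they meet $\partial Q$ only at angles of at least $\delta/2$. By the implicit function theorem, $\ell$ and $T_\bF$ are $C^1$ on this ball, with derivatives at most $C/\delta$. They therefore oscillate by at most $C\delta$ on it.

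Each function $f$ in the statement is bounded, and on this ball it is a uniformly H\"older function of the initial point, of $\ell$ and of $T_\bF$. For $H$, this follows from \eqref{jac} and the $C^\alpha$ bounds on $h_\theta/\eps$ and $(1-\cJ_\bG)/\eps$. Thus $\mu_0(\osc_{\delta^2}f)\le C\delta^\beta+C\mu_0(U_\delta)$ for a fixed $\beta>0$.
\end{proof}

\section{Properties of the forced map $T_\bP$}

We write $T,\cL,\bDelta$ for $T_\bP,\cL_\bP,\bDelta_\bP$. It is convenient to replace the period lattice $\mathbb{Z}^2$ by $N\mathbb{Z}^2$ with a large fixed $N$. The assumptions persist, and the theorem for this finite cover implies the theorem for $Q$ by projection.

Let $M_i$ be the component of $M$ over the $i$th scatterer, and $\chi_i\in C^1(M)$ its indicator. Choosing one copy of each scatterer in the plane defines a smooth position map $\pi:M\to\mathbb{R}^2$. For large $N$, the flights from a given scatterer in the plane reach at most one copy of each scatterer. So there are fixed vectors $k_{ij}$ such that
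\begin{equation}\label{cover}
\bDelta(\bx)=\pi(T\bx)-\pi(\bx)+k_{ij}\qquad\text{if }\bx\in M_i,\ T\bx\in M_j .
\end{equation}

\begin{lemma}\label{gap}
There is a probability measure $\mu_\bP\in\cB$ with $\|\mu_\bP\|\le C$ such that
\[
\|\cL^n\nu-\nu(1)\mu_\bP\|\le C\rho^n\|\nu\|\qquad(\nu\in\cB,\ n\ge0).
\]
\end{lemma}

\begin{proof}
For $f\in C^1(M)$, the measure $\cL(f\mu_0)$ has the uniformly bounded density $(f/\cJ_\bP)\circ T^{-1}$. As $\eps\to0$, this density tends to $f\circ T_0^{-1}$ uniformly outside the $\delta$-neighborhood of $I\cS$, for every $\delta>0$. Comparing slopes, we see that a stable curve meets this neighborhood in length $O(\delta)$. By Proposition \ref{DZ}(ii), $|(\cL-\cL_0)(f\mu_0)|_w\to0$.

These measures are dense in $\cB_w$, and the operators are uniformly bounded there. So for each $n$ we have $\cL^n\to\cL_0^n$ pointwise on $\cB_w$, and uniformly on compact sets. In particular,
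\begin{equation}\label{soft}
\sup_{\|\nu\|\le1}|\cL^n\nu-\cL_0^n\nu|_w\to0\qquad(\eps\to0).
\end{equation}

Take common constants $C,\rho$ in (iii) and (iv), and fix $m$ with $C\rho^m\le1/2$. Let $\nu(1)=0$ and $\|\nu\|\le1$. Iterating (iii), and then using \eqref{soft} and (iv), we get for each fixed $k\ge1$
\[
\|\cL^{km}\nu\|\le2^{-k}+C^m\sum_{j=0}^{k-1}2^{j+1-k}|\cL^{jm}\nu|_w
\le(1+2kC^{m+1})2^{-k}+o(1).
\]
Choose $k$ large and then $\eps$ small, so that the right side is at most $1/2$. It follows that $\|\cL^n\nu\|\le C\rho^n\|\nu\|$, with new constants, on the invariant subspace $\{\nu(1)=0\}$.

Applied to $\cL\mu_0-\mu_0$, this shows that $\cL^n\mu_0$ converges exponentially fast in $\cB$ to some $\mu_\bP$ of bounded norm. As a limit of probability measures, $\mu_\bP$ acts on $C^1(M)$ as a probability measure. Applied to $\nu-\nu(1)\mu_0$, the same bound gives the lemma.
\end{proof}

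The next lemma does not require the discontinuities of the observables to be related to those of the map. This matters in \eqref{sigma}, where $\bDelta_\bP$ and $H$ are paired with $T_0$.

\begin{lemma}\label{rough}
Let $f,g$ be regular. For small $\eps$, the function $f$ is continuous $\mu_\bP$-almost everywhere, and
\[
\big|\mu_0[(f\circ T^n)\,g]-\mu_\bP(f)\mu_0(g)\big|\le C\rho^n .
\]
The same bound holds, for the same $f$ and $g$, with $T_0,\mu_0$ in place of $T,\mu_\bP$.
\end{lemma}

\begin{proof}
For $C^1$ functions, Lemma \ref{gap} gives the bound $C\rho^n\|f\|_{C^1}\|g\|_{C^1}$. In general, take a smooth partition of unity $\{\psi_j\}$ whose supports $V_j$ have diameter less than $\delta$, with $\sum_j|\nabla\psi_j|\le C/\delta$. Put $f^+=\sum_j\psi_j\sup_{V_j}f$ and $f^-=\sum_j\psi_j\inf_{V_j}f$. Then
\[
f^-\le f\le f^+,\qquad \|f^\pm\|_{C^1}\le C/\delta,\qquad w:=f^+-f^-\le\osc_\delta f .
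\]
By \eqref{jac}, $T^n_*\mu_0\le e^{C\eps n}\mu_0$. Together with the $C^1$ bound, this yields
\[
\mu_0(w\circ T^n)\le Ce^{C\eps n}\delta^\gamma,\qquad
\mu_\bP(w)\le Ce^{C\eps n}\delta^\gamma+C\rho^n/\delta .
\]
Replacing $f,g$ by $f^+,g^+$, we therefore bound the quantity in the lemma by
\[
Ce^{C\eps n}\delta^\gamma+C\rho^n\delta^{-2}.
\]
For $\delta=\rho^{n/3}$ and small $\eps$, this decays exponentially. With this choice $\mu_\bP(f^+-f^-)\to0$ as well, so $f$ is continuous $\mu_\bP$-almost everywhere. The argument applies unchanged to $T_0$.
\end{proof}

By Lemmas \ref{flight} and \ref{rough}, $T$ is continuous $\mu_\bP$-almost everywhere. Since $T^n_*\mu_0\to\mu_\bP$ weakly, $\mu_\bP$ is invariant. Consequently every $\bDelta\circ T^k$, $k\ge0$, is continuous $\mu_\bP$-almost everywhere.

\begin{lemma}\label{gen}
There is a ball about $0$ in $\mathbb{C}^2$, independent of $\bP$, and a holomorphic function $\Lambda_\bP$ on it with $\Lambda_\bP(0)=0$, such that on this ball
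\begin{equation}\label{mgf}
\nu(e^{z\cdot\tq_n})=e^{n\Lambda_\bP(z)}u_n(z),\qquad |u_n(z)|\le C,
\end{equation}
for $\nu\in\{\mu_0,\mu_\bP\}$ and all $n\ge1$. Moreover, the series \eqref{D} converges absolutely.
\end{lemma}

\begin{proof}
By \eqref{cover}, the operator $\nu\mapsto T_*(e^{z\cdot\bDelta}\nu)$ equals
\[
\cK_z\nu=\sum_{i,j}e^{z\cdot k_{ij}}\,\chi_je^{z\cdot\pi}\,\cL\big(\chi_ie^{-z\cdot\pi}\nu\big).
\]
Only smooth multipliers occur here. So $\cK_z$ is an entire family of operators on $\cB$, and $\|\cK_z-\cL\|\le C|z|$ for $|z|\le1$. For $\nu=\cL^m\mu_0$, a change of variables gives
\begin{equation}\label{prod}
(\cK_{z_n}\cdots\cK_{z_0}\nu)(1)=\nu\Big(\exp\sum_{k=0}^nz_k\cdot\bDelta\circ T^k\Big).
\end{equation}
Letting $m\to\infty$ extends this to $\nu=\mu_\bP$, because the integrand is bounded and continuous $\mu_\bP$-almost everywhere.

Fix $\rho_1\in(\rho,1)$, with $\rho$ as in Lemma \ref{gap}. By that lemma, the resolvent of $\cL$ is bounded uniformly in $\bP$ outside the two discs $|\zeta|<\rho_1$ and $|\zeta-1|<(1-\rho_1)/2$. By the Neumann series, so is the resolvent of $\cK_z$ for $z$ in a fixed ball. Integrating around the two discs gives
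\[
\cK_z^n=\lambda(z)^n\Pi_z+O(\rho_1^n).
\]
Here $\Pi_z$ is a uniformly bounded projection of rank one, and $\lambda$ is holomorphic with values in the second disc and $\lambda(0)=1$. Since $|\lambda|>\rho_1$, we obtain \eqref{mgf} with $\Lambda_\bP=\log\lambda$.

Finally, let $\cK'_a$ be the derivative of $\cK_z$ at $0$ in the direction $a\in\{x,y\}$. Differentiating \eqref{prod} and using Lemma \ref{gap}, we find for $n\ge1$
\[
\mu_\bP[(\Delta_a\circ T^n)\Delta_b]=(\cK'_a\cL^{n-1}\cK'_b\mu_\bP)(1)
=\mu_\bP(\Delta_a)\mu_\bP(\Delta_b)+O(\rho^n).
\]
The terms with $n<0$ are the transposes of these, by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a), (c), (d)]
The functions $u_n$ are holomorphic and uniformly bounded, and $u_n(0)=1$. By Cauchy's estimates, their first two derivatives are uniformly bounded near $0$. Differentiating the logarithm of \eqref{mgf} at $0$ gives
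\begin{equation}\label{cum}
\nu(\tq_n)=n\nabla\Lambda_\bP(0)+O(1),\qquad
\Cov_\nu(\tq_n)=n\nabla^2\Lambda_\bP(0)+O(1).
\end{equation}
Take $\nu=\mu_\bP$, divide by $n$ and let $n\to\infty$. By invariance and the convergence of \eqref{D}, we get $\nabla\Lambda_\bP(0)=\bJ_\bP$ and $\nabla^2\Lambda_\bP(0)=\bD_\bP$.

For fixed $z\in\mathbb{C}^2$ we have $u_n(z/\sqrt n)\to1$. So by \eqref{mgf} and Taylor's formula, for both measures $\nu$,
\[
\nu\big(e^{z\cdot(\tq_n-n\bJ_\bP)/\sqrt n}\big)\to e^{z\cdot\bD_\bP z/2}.
\]
Imaginary $z$ gives (c). Taking $z=(\pm1,0),(0,\pm1)$ and using Markov's inequality, we see that the probabilities $\nu(\|\tq_n-n\bJ_\bP\|>n^{3/4})$ are summable. The Borel--Cantelli lemma gives (a).

Now take $\nu=\mu_0$ in \eqref{cum}. Uniformly in $\bP$,
\[
\bD_\bP=\tfrac1n\Cov_{\mu_0}(\tq_n)+O(1/n).
\]
For fixed $n$, the covariance tends to its unforced value as $\eps\to0$, by \eqref{ae} and bounded convergence. Hence $\limsup_{\eps\to0}\|\bD_\bP-\bD_0\|\le C/n$ for every $n$, which is (d).
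\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
A change of variables gives $\mu_0(f)=\mu_0[(f\circ T)\cJ_\bP]$, that is,
\[
\mu_0(f\circ T)-\mu_0(f)=\eps\mu_0[(f\circ T)H].
\]
In particular $\mu_0(H)=0$. Sum this identity over $f=\bDelta\circ T^{k-1}$, $k\ge1$. Since $\mu_0(\bDelta\circ T^k)\to\bJ_\bP$ by Lemma \ref{rough}, we obtain
\begin{equation}\label{kaw}
\bJ_\bP=\mu_0(\bDelta)+\eps\sum_{k=1}^\infty\mu_0[(\bDelta\circ T^k)H].
\end{equation}
By Lemma \ref{rough}, the $k$th terms of the series in \eqref{kaw} and \eqref{sigma} are both $O(\rho^k)$. By \eqref{ae}, their difference tends to $0$ for each $k$. So $\bsigma$ is bounded, and the two sums differ by $o(1)$.

It remains to compute $\mu_0(\bDelta)$. Suppose that $A$ is an involution of $M$ with Jacobian $\cJ$, and that $f\circ A=-f$. Then $\mu_0(f)=-\mu_0(f\cJ)$, so
\begin{equation}\label{inv}
\mu_0(f)=\tfrac12\mu_0[f(1-\cJ)].
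\end{equation}
Write $\bDelta=\bDelta_\bF+\bDelta_\bG\circ T_\bF$, where $\bDelta_\bF$ is the displacement during the flight and $\bDelta_\bG=\pi\circ\bG-\pi=O(\eps)$ is the slip. By \textbf{(A4)}, the maps $IT_\bF$ and $I\bG$ are involutions that change the signs of $\bDelta_\bF$ and $\bDelta_\bG$, respectively. So \eqref{inv} gives
\[
\mu_0(\bDelta_\bF)=\tfrac\eps2\mu_0(\bDelta_\bF H_\bF),\qquad \mu_0(\bDelta_\bG)=O(\eps^2).
\]
Since $\cJ_\bF=1+O(\eps)$, also $\mu_0(\bDelta_\bG\circ T_\bF)=O(\eps^2)$. Hence $\mu_0(\bDelta)=\frac\eps2\mu_0(\bDelta H_\bF)+O(\eps^2)$, and (b) follows from \eqref{kaw}.
\end{proof}

We finish with the substitution mentioned in Remark \ref{compare}. The difference
\[
H^*-H=(1-\cJ_\bF)(1-\cJ_\bG\circ T_\bF)/\eps
\]
is $O(\eps)$. It is regular, because both factors in the numerator are regular and $O(\eps)$. Thus $H$ is regular if and only if $H^*$ is. Replacing $H$ by $H^*-\mu_0(H^*)$ changes the $k$th term of the series \eqref{sigma} by $O(\min\{\eps,\rho^k\})$, and so changes $\bsigma$ by $o(1)$.

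\end{document}
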